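\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Art}{\mathrm{Art}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\tw}{\mathrm{tw}}
\DeclareMathOperator{\pd}{PD}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

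\begin{document}

\title[Twistor Deformations and Partial Resolutions]{Twistor Deformations and Partial Resolutions of Affine Symplectic Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X'$ be a crepant partial resolution of a conical affine symplectic singularity $X$. San Miguel Malaney proved that $X'$ has a universal graded Poisson deformation, and that its base is the quotient of the Namikawa Cartan space by a parabolic subgroup of the Namikawa Weyl group. We give a short proof of this theorem. An ample line bundle on $X'$ places each deformation of $X'$ in a one-parameter twistor family, and we show that the deformation can be recovered from the affinization of that family. This reduces the problem to Namikawa's description of the deformations of $X$. The parabolic subgroup appears as the stabilizer of the ample class, and the universal family is constructed as the $\Proj$ of a ring of invariants.
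\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of \cite{SMM}, which describes the universal Poisson deformation of a crepant partial resolution of a conical affine symplectic singularity.

\subsection{Motivation}

Let $G$ be a semisimple group with Cartan subalgebra $\fh$ and Weyl group $W$. Let $B\subset P$ be a Borel and a parabolic subgroup, and let $W_P\subset W$ be the Weyl group of the Levi factor of $P$. The families
\[
G\times_B\mathfrak b\to\fh,\qquad G\times_P\mathfrak p\to\fh/W_P,\qquad \mathfrak g\to\fh/W
\]
deform the Springer resolution, the partial resolution of \cite{BM}, and the nilpotent cone. Choose $\lambda\in\fh$ with stabilizer $W_P$. Near $\lambda$ the map $\fh/W_P\to\fh/W$ is \'etale, and the second family is the pullback of the third. So a shift by $\lambda$ turns a question about the partial resolution into a question about affine varieties. Our proof makes the same shift in general.

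Let $X$ be a conical affine symplectic singularity with $\Q$-factorial terminalization $Y$, and put $\fh=H^2(Y^{\reg},\C)$. Namikawa \cite{NaFlops,NaPD1,NaPD2} constructed universal Poisson deformations $\cY\to\fh$ of $Y$ and $\cX\to\fh/W_X$ of $X$, where $W_X$ is now called the Namikawa Weyl group. San Miguel Malaney \cite{SMM} attached a parabolic subgroup $W_{X'}\subset W_X$ to each intermediate partial resolution $Y\to X'\to X$, and proved that $X'$ has a universal graded deformation over $\fh/W_{X'}$.

The proof in \cite[Sections 5--7]{SMM} reworks Namikawa's arguments for $X'$. It establishes prorepresentability and unobstructedness by comparing the deformation functors of several open subsets, and algebraizes the resulting formal family. It then treats partial resolutions of Kleinian singularities, and reduces to that case along the codimension two leaves by means of period maps and folded Dynkin diagrams. We know of no other proof in general. For the nilpotent cone, Bellamy and Gannon \cite{BG} have realized the pullbacks of these families to $\fh$ as GIT quotients.

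\subsection{Outline of Results}

Fix an ample line bundle $L$ on $X'$. Its class $\lambda\in\fh$ has stabilizer $W_{X'}$. The proof rests on two facts.
\begin{enumerate}
\item Every deformation of $X'$ over an Artinian ring $A$ extends to a \emph{twistor deformation} over $A[[t]]$. For deformations of $Y$, this operation is translation by $t\lambda$ (Proposition~\ref{translation}).
\item The twistor deformation of $X'$ itself is a small modification of its affinization (Proposition~\ref{small}). Its deformations are therefore determined by their affinizations (Lemma~\ref{rigid}).
\end{enumerate}
Fact (2) lets $W_{X'}$ act on the section ring of $L$ over $\cY$, and the invariants define a deformation $\cX'\to\fh/W_{X'}$ of $X'$. Fact (1) shows that different points of this base give different deformations, because $\fh/W_{X'}\to\fh/W_X$ is \'etale at $\lambda$. Together the two facts bound the dimension of the space of first order deformations by $\dim\fh$. So $\cX'$ is universal, which is Theorem~\ref{main}. Prorepresentability and unobstructedness come out as consequences, and no local study of the singularities of $X'$ is needed.

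Our starting point is Namikawa's theorem for $X$ and $Y$ (Theorem~\ref{Namikawa}), as it is in \cite{SMM}. We use only its statement, and we use no result of \cite{SMM}.

Several of the tools are due to others. Twistor deformations of Poisson schemes were constructed by Kaledin \cite{KalProj}, who also computed their periods in the smooth case. Section~\ref{construction} is a version of his construction over an Artinian base. Proposition~\ref{small} is modeled on his result that an ample twistor deformation of a symplectic resolution is generically affine \cite[Lemma 2.5]{KalDer}; see also \cite[Lemma 2]{NaMori}, and \cite{NaFlops} for twistor deformations of terminal varieties. Contraction of deformations goes back to Wahl \cite{Wa}, and the passage from formal to graded universality follows Losev \cite[Proposition 2.6]{Lo}. What we add is to apply the twistor construction to all deformations of $X'$ and to recover them from the affine side.

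\subsection{Summary}

Section~\ref{background} recalls the definitions and Namikawa's theorem. Section~\ref{rings} identifies $W_{X'}$ as a stabilizer and records the properties of section rings that we need. Section~\ref{twistor} proves the two facts above and the dimension bound. Section~\ref{mainsec} proves the main theorem.

\subsection{Notation and Conventions}

All schemes are over $\C$. We write $\Art$ for the category of local Artinian $\C$-algebras with residue field $\C$, and $\epsilon^2=0$. A \emph{positively graded} ring is a finitely generated $\Z_{\ge0}$-graded $\C$-algebra with $\C$ in degree zero. The maximal ideal of a local or positively graded ring is denoted $\fm$, and a hat denotes formal completion. Degrees for a $\C^*$-action are called weights. Deformations are Poisson deformations unless we call them flat deformations.

\section{Preliminaries and Background}\label{background}

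A \emph{conical affine symplectic singularity} is a normal affine variety $X$ with $\C[X]$ positively graded, together with a symplectic form $\omega$ on $X^{\reg}$ that has weight $d>0$ and extends to a regular form on a resolution. A \emph{crepant partial resolution} of $X$ is a projective crepant morphism from a normal variety that is birational and an isomorphism over $X^{\reg}$. It is a \emph{$\Q$-factorial terminalization} if its source is $\Q$-factorial and terminal. Throughout we fix
\[
Y\xrightarrow{\ \pi'\ }X'\xrightarrow{\ \rho\ }X,
\]
where $\rho$ is a crepant partial resolution and $\pi=\rho\circ\pi'$ is a $\Q$-factorial terminalization. The form $\omega$ extends to a symplectic form on $Y^{\reg}$, and the $\C^*$-action lifts to $Y$ \cite[Proposition A.7]{NaFlops}. All three varieties carry Poisson brackets. Since $Y$ is terminal, its singular locus has codimension at least three.

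A \emph{deformation} of a Poisson variety $Z_0$ over $A\in\Art$ is a flat $A$-scheme with an $A$-linear Poisson bracket and an identification of its central fiber with $Z_0$. The isomorphism classes form a set $\pd_{Z_0}(A)$. A deformation over a complete local ring $A$ is a compatible system of deformations over the rings $A/\fm^n$.

\begin{df}\label{graded}
A \emph{graded deformation} of $Y$, $X'$ or $X$ over a positively graded ring $B$ is a deformation $Z\to\Spec B$ with a $\C^*$-action, compatible with the actions on the base and the central fiber, for which the bracket has weight $-d$. We require $Z$ to be equivariantly projective over the spectrum of a positively graded $B$-algebra.

A graded deformation $\cZ\to S$ of $Z_0$ is \emph{universal} if $\widehat S\to\pd_{Z_0}$ is an isomorphism of functors, and every graded deformation over any $B$ is isomorphic to the pullback of $\cZ$ along a unique equivariant map $\Spec B\to S$.
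\end{df}

\begin{rem}\label{invariant}
The projectivity requirement is implicit in \cite{Lo,SMM}, whose proofs use the algebraization results of \cite[Appendix A]{NaFlops}. Some condition is necessary, since otherwise one could add to $Z$ a component lying over $\Spec B\setminus\{0\}$. It implies that every nonempty closed invariant subset of $Z$ meets the central fiber. Thus an open invariant condition can be checked along the central fiber, and we will do so freely.
\end{rem}

For each codimension two symplectic leaf of $X$, choose a point $x_\alpha$ on it. The fiber $\pi^{-1}(x_\alpha)$ is an ADE configuration of projective lines, and the fundamental group of the leaf permutes them. The invariant subspace $\fh_\alpha\subset H^2(\pi^{-1}(x_\alpha),\C)$ is the reflection representation of the Weyl group $W_\alpha$ of the folded diagram. The simple reflections $s\in W_\alpha$ correspond to the orbits of lines, and we choose a line $C_s$ in each orbit. Then $s$ fixes exactly the classes of degree zero on $C_s$, and the real classes of nonnegative degree on every $C_s$ form a closed Weyl chamber. The \emph{Namikawa Weyl group} is $W_X=\prod_\alpha W_\alpha$.

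Put $\fh=H^2(Y^{\reg},\C)$ and $r=\dim\fh$, and give the linear functions on $\fh$ weight $d$.

\begin{thm}[Namikawa]\label{Namikawa}\leavevmode
\begin{enumerate}
\item $Y$ has a universal graded deformation $\cY\to\fh$. The identification $\pd_Y(\C[\epsilon])=\fh$ sends the deformation glued from a cocycle of Poisson vector fields $v_{ij}$ to the de Rham class of the cocycle of closed $1$-forms $\iota_{v_{ij}}\omega$.
\item $W_X$ acts linearly on $\fh$. The restriction map $\fh\to\bigoplus_\alpha\fh_\alpha$ is surjective and equivariant, and $W_X$ acts trivially on its kernel.
\item $X$ has a universal graded deformation $\cX\to\fh/W_X$, and
\[
\Spec H^0(\cY,\cO_\cY)\cong\cX\times_{\fh/W_X}\fh
\]
as graded deformations of $X$.
\end{enumerate}
\end{thm}

For (1) see \cite{NaFlops}, with the corrections in \cite{NaNotes}. For (2) and (3) see \cite[Section 5]{NaPD1}, \cite[Theorem 1.1]{NaPD2} and \cite[Remark 10]{NaMori}. The graded statements are collected in \cite[Section 2]{Lo}. We choose signs so that $\iota_{\{f,-\}}\omega=df$.

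We also need a general fact from deformation theory. Deformations of a Poisson variety $Z_0$ glue over fiber products of Artinian rings along a surjection: one takes the fiber product of the structure sheaves. As in \cite{Sch}, this makes $\pd_{Z_0}(\C[\epsilon])$ a vector space, a priori of infinite dimension. It also shows that the lifts of a fixed deformation along an extension with kernel of length one form a torsor under this vector space, if any lift exists.

\begin{lemma}\label{lift}
Let $\cZ$ be a deformation of $Z_0$ over a smooth pointed variety $(S,0)$, and suppose that $T_0S\to\pd_{Z_0}(\C[\epsilon])$ is onto. Let $Z$ be a deformation over $A\in\Art$, and let $A\to\bar A$ be a surjection. Then every pair consisting of $\bar u\in\widehat S(\bar A)$ and an isomorphism $\bar u^*\cZ\cong Z\otimes_A\bar A$ lifts to such a pair over $A$. In particular, every deformation over a complete local ring is a pullback of $\cZ$.
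\end{lemma}

\begin{proof}
We may assume that the kernel has length one. Since $S$ is smooth, the lifts $u$ of $\bar u$ form a torsor under $T_0S$. The map $u\mapsto u^*\cZ$ to the torsor of lifts of $Z\otimes_A\bar A$ is compatible with $T_0S\to\pd_{Z_0}(\C[\epsilon])$, so it is onto.
\end{proof}

\section{Partial Resolutions and Section Rings}\label{rings}

\subsection{The Namikawa Weyl Group of $X'$}

Fix an ample line bundle $L$ on $X'$, and write $L$ also for its pullback to $Y$. After replacing $L$ by a power, we may assume that it is $\C^*$-equivariant on $Y$ \cite[Proposition 2.4]{KKLV} and that
\[
\bigoplus_{k\ge0}H^0(X',L^k)=\bigoplus_{k\ge0}H^0(Y,L^k)
\]
is generated in degrees $k\le1$. This ring is bigraded by degree and weight. Its $\Proj$ is $X'$, so $X'$ acquires a $\C^*$-action for which $\pi'$, $\rho$ and $L$ are equivariant.

Since $Y$ is terminal and $K_Y=0$, Kawamata--Viehweg vanishing \cite[Theorem 1-2-5]{KMM} applies to $\pi'$ and $\pi$. It gives $R^i\pi'_*\cO_Y=0$ for $i>0$, and
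\begin{equation}\label{vanishing}
H^i(X',L^k)=H^i(Y,L^k)=0\qquad(i>0,\ k\ge0).
\end{equation}

Let $f_{ij}$ be transition functions for $L$, and let $\lambda\in\fh$ be the de Rham class of the cocycle $d\log f_{ij}$. It is a nonzero scalar times $c_1(L)$.

\begin{df}[{\cite[Section 4.2]{SMM}}]
The group $W_{X'}\subset W_X$ is generated by the simple reflections $s$ for which $\pi'$ contracts $C_s$. Equivalently, these are the $s$ for which the face $\pi'^*\mathrm{Nef}(X'/X)$ lies in the hyperplane $C_s^\perp$.
\end{df}

\begin{lemma}\label{stabilizer}
$W_{X'}$ is the stabilizer of $\lambda$ in $W_X$. Hence $\fh/W_{X'}\to\fh/W_X$ is \'etale at the image of $\lambda$.
\end{lemma}

\begin{proof}
By Theorem~\ref{Namikawa}(2) and complete reducibility, $c_1(L)$ has the same stabilizer as its image in $\bigoplus\fh_\alpha$. We have $L\cdot C_s\ge0$, with equality exactly when $\pi'$ contracts $C_s$. So the image lies in the closed Weyl chamber, and its stabilizer is generated by the simple reflections that fix it \cite[Theorem 1.12]{Hum}. For the last claim, both completed local rings are the $W_{X'}$-invariants in $\widehat\cO_{\fh,\lambda}$.
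\end{proof}

Both $W_X$ and $W_{X'}$ are reflection groups, so $\fh/W_X$ and $\fh/W_{X'}$ are affine spaces of dimension $r$.

\subsection{Contracting Deformations}

The next lemma is a standard consequence of \eqref{vanishing}; compare \cite{Wa}.

\begin{lemma}\label{section}
Let $Z$ be a deformation of $Y$ or $X'$ over $A$. Suppose either that $A\in\Art$ or that $Z$ is a graded deformation.
\begin{enumerate}
\item $L$ extends to a line bundle $\cL$ on $Z$, unique up to isomorphism. In the graded case there is an equivariant extension, unique up to a unique equivariant isomorphism that is the identity on $L$.
\item The ring $R(Z)=\bigoplus_{k\ge0}H^0(Z,\cL^k)$ is flat over $A$ and commutes with base change.
\item There are Poisson morphisms $Z\to\Proj R(Z)\to\Spec R(Z)_0$, whose targets are deformations of $X'$ and $X$. If $Z$ deforms $X'$, the first is an isomorphism.
\item Compatible equivariant isomorphisms over the rings $A/\fm^n$ between two graded deformations of $X'$ come from an isomorphism over $A$.
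\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cN$ be a line bundle on $Z$, equivariant in the graded case, whose restriction to the central fiber has no higher cohomology. Its \v Cech complex is a bounded complex of flat $A$-modules that is exact in positive degrees modulo $\fm$. By descending induction and Nakayama's lemma, the complex itself is exact in positive degrees. (In the graded case its cohomology groups are finite over a positively graded ring, so their weights are bounded below.) Hence $H^0(Z,\cN)$ is flat and commutes with base change.

(1) The obstructions to extending $L$ over the rings $A/\fm^n$, with or without the action, lie in $H^2(\cO)=0$. In the graded case, a compatible system of equivariant line bundles on these truncations comes from one on $Z$, by the graded form of Grothendieck's existence theorem \cite[Proposition A.6]{NaFlops}. Given two extensions, the first paragraph applied to $\cN=\cL_1^{-1}\otimes\cL_2$ lifts the section $1$ to a trivialization of $\cN$. In the graded case there is exactly one lift of weight zero, because $A$ and $\C[X]$ are positively graded.

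(2) Apply the first paragraph to $\cN=\cL^k$.

(3) By (2) and Nakayama's lemma, $\cL$ is globally generated and $R(Z)$ is finitely generated in degrees at most one. This gives the morphisms. Their targets are flat, with central fibers $X'$ and $X$. The structure sheaves of the targets are the direct images of $\cO_Z$, so they inherit the bracket. A proper morphism of flat families that is an isomorphism on central fibers is an isomorphism near them, which gives the last claim.

(4) By (1) and (2) we get compatible bigraded isomorphisms between the section rings modulo $\fm^n$. Each bigraded piece of $R(Z)$ agrees with that of $R(Z)/\fm^nR(Z)$ for large $n$, so we get an isomorphism of the section rings. Its $\Proj$ is Poisson because it is so on every truncation.
\end{proof}

We call $\Proj R(Z)$ the \emph{contraction} of $Z$ and $\Spec R(Z)_0$ its \emph{affinization}. They define the pushforward maps $\pd_Y\to\pd_{X'}\to\pd_X$. The contraction and affinization of $\cY$ will be written
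\[
\cY\longrightarrow\cX'_\fh\longrightarrow\cX_\fh=\cX\times_{\fh/W_X}\fh .
\]

\begin{rem}\label{automatic}
Let $Z$ be a deformation of $X'$ over $A\in\Art$. It agrees with its affinization over $X^{\reg}$, and by flatness a local function on $Z$ that vanishes over $X^{\reg}$ is zero. So an isomorphism of schemes between two such deformations is Poisson as soon as it induces a Poisson map on affinizations.
\end{rem}

\section{Twistor Deformations}\label{twistor}

\subsection{Construction}\label{construction}

Let $Z$ be a deformation of $Y$ or $X'$ over $A\in\Art$, and write $\cO=\cO_Z$. Choose a finite affine cover $\{U_i\}$ trivializing $\cL$, with transition functions $f_{ij}$. We want to reglue the sheaves $\cO_{U_i}[[t]]$ by the Hamiltonian flows of $t\log f_{ij}$. These flows satisfy the cocycle condition only to first order, so we correct them as follows.

Write $\log f$ for the image of a unit $f$ in $\cO^\times\otimes_\Z\Q$, with the group law written additively. The rules
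\[
\{\log f,a\}=\frac{\{f,a\}}{f},\qquad\{\log f,\log f'\}=\frac{\{f,f'\}}{ff'}
\]
make
\[
\cG=t\,(\cO^\times\otimes_\Z\Q)\ \oplus\ t^2\cO[[t]]
\]
a sheaf of Lie algebras. Brackets raise the order in $t$, so the Baker--Campbell--Hausdorff formula makes $\cG$ a sheaf of groups. It acts on $\cO[[t]]$ by the $A[[t]]$-linear Poisson automorphisms $\exp\{\gamma,-\}$, $\gamma\in\cG$.

Let $\cG_n$ be the quotient of $\cG$ by the terms of order greater than $n$. Then $\cG_1=\cO^\times\otimes\Q$, and $\cG_n$ is a central extension of $\cG_{n-1}$ by $\cO$. By \eqref{vanishing} we have $H^1(Z,\cO)=H^2(Z,\cO)=0$. The vanishing of $H^2$ lifts the cocycle $t\log f_{ij}$, one order at a time, to a cocycle in $\cG$. The vanishing of $H^1$ shows that the class of the lift in each $H^1(Z,\cG_n)$ depends only on the class of $\cL$.

\begin{df}
The \emph{twistor deformation} $Z^\tw$ is the deformation over $A[[t]]$ obtained by gluing the sheaves $\cO_{U_i}[[t]]$ along this cocycle.
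\end{df}

The truncations of $Z^\tw$ are well defined up to isomorphism and commute with base change in $A$. Modulo $t$ we recover $Z$, and modulo $t^2$ the gluing maps are $1+t\{\log f_{ij},-\}$. If $Z$ deforms $Y$, we may pull the cocycle back from the contraction of $Z$. Regluing then commutes with $\pi'_*$, so \emph{the twistor construction commutes with contraction}.

\begin{prop}\label{translation}
If a deformation $Z$ of $Y$ is classified by $b\in\widehat\fh(A)$, then $Z^\tw$ is classified by $b+t\lambda$.
\end{prop}

\begin{proof}
The construction is natural in $A$, so it is given by a morphism of formal schemes $\tau:\widehat\fh\times\widehat\A^1\to\widehat\fh$. The gluing is unchanged if we multiply the bracket by a constant and divide $t$ by the same constant. The $\C^*$-action on $Y$ preserves $L$, and the bracket has weight $-d$. So $\tau$ is equivariant when $t$ has weight $d$. All coordinates on its source and target now have weight $d$, and therefore $\tau$ is linear. Clearly $\tau(b,0)=b$, and Theorem~\ref{Namikawa}(1) gives $\tau(0,t)=t\lambda$ modulo $t^2$.
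\end{proof}

\subsection{Smallness and Rigidity}

Pull back $\cY\to\cX'_\fh\to\cX_\fh$ along the map $\ell:\A^1\to\fh$, $t\mapsto t\lambda$. We obtain graded deformations over $\C[t]$,
\[
\cY_\ell\longrightarrow\cX'_\ell\longrightarrow\cX_\ell .
\]
By Proposition~\ref{translation} and Lemma~\ref{lift}, the completion $\widehat\cY_\ell$ along $t=0$ is $Y^\tw$. Contracting, we see that $\widehat\cX'_\ell$ is $(X')^\tw$.

Let $\cY_\ell^\circ\subset\cY_\ell$ be the open set on which the map to $\A^1$ is smooth and the relative bracket is nondegenerate.

\begin{lemma}\label{curves}
$\cL$ has degree zero on every complete curve in $\cY_\ell^\circ$ that lies over a point $t\neq0$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the coherent sheaf of $\C[t]$-linear derivations of $\cO_{\cY_\ell}$. Let $f_{ij}$ be transition functions of $\cL$ on $\cY_\ell$, and let $\eta\in H^1(\cY_\ell,\Theta)$ be the class of $\{\log f_{ij},-\}$. We claim that $t\eta=0$.

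Reglue $\widehat\cY_\ell[\epsilon]$ by the maps $1+\epsilon t\{\log f_{ij},-\}$. This is the twistor construction applied to $\widehat\cY_\ell$, with $\epsilon t$ substituted for the twistor parameter. By Proposition~\ref{translation} the result is classified by $(1+\epsilon)t\lambda$. By Lemma~\ref{lift} it is therefore the pullback of $\widehat\cY_\ell$ under $t\mapsto(1+\epsilon)t$. If we forget the bracket, the action of $1+\epsilon/d\in\C[\epsilon]^\times$ identifies this pullback with $\widehat\cY_\ell[\epsilon]$.

The resulting isomorphism is $\C[[t]][\epsilon]$-linear. After composing it with an automorphism of $\widehat\cY_\ell$, we may assume that it is the identity modulo $\epsilon$. Hence $t\eta$ vanishes in $H^1(\widehat\cY_\ell,\widehat\Theta)$. By the theorem on formal functions \cite[4.1.5]{EGA}, this group is the $t$-adic completion of $H^1(\cY_\ell,\Theta)$. The latter is a finite graded module over a positively graded ring, so it injects into its completion. This proves the claim.

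On $\cY_\ell^\circ$ the symplectic form identifies $\Theta$ with the sheaf of relative $1$-forms, and $\eta$ with the class of $d\log f_{ij}$. Pull this class back to the normalization $\tilde C$ of a curve as in the statement. We find that $c_1(\cL)=0$ in $H^1(\tilde C,\Omega^1)$.
\end{proof}

\begin{prop}\label{small}
The variety $\cX'_\ell$ is normal, and $\cX'_\ell\to\cX_\ell$ is an open immersion outside a closed subset of codimension at least two in $\cX'_\ell$.
\end{prop}

\begin{proof}
The schemes $\cY_\ell$, $\cX'_\ell$ and $\cX_\ell$ are normal varieties, because their central fibers are (Remark~\ref{invariant}). The maps between them are projective, and birational since they are isomorphisms near $X^{\reg}$.

Suppose the proposition fails. By Zariski's main theorem there is a prime divisor $E\subset\cX'_\ell$ whose image in $\cX_\ell$ has smaller dimension. It is $\C^*$-invariant and is not the central fiber, so it dominates $\A^1$. Let $\tilde E\subset\cY_\ell$ be its strict transform.

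The closed invariant set $\Sigma=\cY_\ell\setminus\cY_\ell^\circ$ meets $Y$ in the singular locus of $Y$, and each component of $\Sigma$ meets $Y$. So $\Sigma$ has codimension at least three in $\cY_\ell$, and $\Sigma\cap\tilde E$ has codimension at least two in $\tilde E$. A general fiber of $\tilde E$ over its image in $\cX_\ell$ is thus a projective variety of positive dimension, lying over some $t\ne0$, that meets $\Sigma$ in codimension at least two.

Cut this fiber by general hyperplanes. We get a complete curve that misses $\Sigma$ and passes through a point where $\cY_\ell\to\cX'_\ell$ is an isomorphism. Since $\cL$ comes from an ample bundle on $\cX'_\ell$, it has positive degree on this curve. This contradicts Lemma~\ref{curves}.
\end{proof}

Smallness is useful because of the following elementary fact.

\begin{lemma}\label{rigid}
Let $f:Z\to V$ be a morphism of Noetherian schemes. Let $j:U\hookrightarrow Z$ be an open subset such that $f|_U$ is an open immersion and $j_*\cO_U=\cO_Z$. If $Z_A\to V_A$ is a flat deformation of $f$ over $A\in\Art$, then
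\[
\cO_{Z_A}=j_*\bigl((f^{-1}\cO_{V_A})|_U\bigr)
\]
as sheaves of rings on the topological space of $Z$. In particular, $V_A$ determines $Z_A$, and every automorphism of the $\C$-scheme $V_A$ that is the identity on $V$ lifts uniquely to an automorphism of $Z_A$ that is the identity on $Z$.
\end{lemma}

\begin{proof}
By flatness, $f^{-1}\cO_{V_A}\to\cO_{Z_A}$ is an isomorphism over $U$. Also by flatness, $\cO_{Z_A}$ has a finite filtration with quotients $\cO_Z$. Left exactness of $j_*$ and induction on the filtration show that $\cO_{Z_A}\to j_*(\cO_{Z_A}|_U)$ is an isomorphism.
\end{proof}

By Proposition~\ref{small}, the lemma applies to $\cX'_\ell\to\cX_\ell$. Its hypotheses are preserved by flat base change on $V$. So it also applies to $\cX'_\ell\times_{\cX_\ell}\Spec C\to\Spec C$, where $C$ is the $t$-adic completion of $\C[\cX_\ell]$.

\subsection{First Order Deformations}

\begin{prop}\label{bound}
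$\dim\pd_{X'}(\C[\epsilon])\le r$.
\end{prop}

\begin{proof}
Let $v_0,\dots,v_r\in\pd_{X'}(\C[\epsilon])$. We will find a linear relation among them. Let $Z$ be the deformation over $A=\C[x_0,\dots,x_r]/\fm^2$ with class $\sum x_iv_i$. The affinization of $Z^\tw$ is a deformation of $X$ over $A[[t]]$. In coordinates on $\fh/W_X\cong\A^r$, it is classified by $r$ elements
\[
a_m(t)+\sum_{i=0}^r a_{mi}(t)\,x_i\in A[[t]],\qquad m=1,\dots,r.
\]
The $r$ linear equations $\sum_i a_{mi}c_i=0$ in $r+1$ unknowns have a nonzero solution $c_i\in\C[[t]]$. Dividing by a power of $t$, we may assume that some $c_i(0)\ne0$.

Let $Z'$ be the base change of $Z^\tw$ to $\C[[t]][\epsilon]$ along $x_i\mapsto c_i(t)\epsilon$. Modulo $\epsilon$ it is $(X')^\tw=\widehat\cX'_\ell$, and modulo $t$ it has class $\sum c_i(0)v_i$. The classifying map of its affinization does not involve $\epsilon$. By Lemma~\ref{lift} for $X$, the ring of functions on $Z'$ is therefore isomorphic to $C[\epsilon]$ as a Poisson $\C[[t]][\epsilon]$-algebra. We may take this isomorphism to be the identity modulo $\epsilon$.

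The ample bundle $L$ extends to $Z'$. By Grothendieck's algebraization theorem \cite[5.4.1, 5.4.5]{EGA}, $Z'$ is the completion of a projective $C[\epsilon]$-scheme that is a flat deformation of $\cX'_\ell\times_{\cX_\ell}\Spec C$ over $\C[\epsilon]$. By Lemma~\ref{rigid}, this flat deformation is isomorphic over $\Spec C[\epsilon]$ to the trivial one. Now put $t=0$. The isomorphism we obtain is Poisson by Remark~\ref{automatic}, so $\sum c_i(0)v_i=0$.
\end{proof}

\section{Main Theorem}\label{mainsec}

We now construct the universal deformation of $X'$. This recovers the main theorem of \cite[Section 7]{SMM}, together with a formula for the family.

\begin{thm}[Main Theorem]\label{main}
The group $W_{X'}$ acts on $R(\cY)$, and $\cX'=\Proj R(\cY)^{W_{X'}}$ fits into an equivariant commutative diagram
\[
\begin{tikzcd}
Y \arrow[r,hook]\arrow[d,"\pi'"'] & \cY \arrow[r]\arrow[d,"\tilde\pi'"'] & \fh \arrow[d,"f'"]\\
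X' \arrow[r,hook]\arrow[d,"\rho"'] & \cX' \arrow[r]\arrow[d,"\tilde\rho"'] & \fh/W_{X'} \arrow[d,"g"]\\
X \arrow[r,hook] & \cX \arrow[r] & \fh/W_X
\end{tikzcd}
\]
whose rows are universal graded deformations. The maps $f'$ and $g\circ f'$ are the quotients by $W_{X'}$ and $W_X$, and the right column induces the pushforward maps $\pd_Y\to\pd_{X'}\to\pd_X$. In particular, $\pd_{X'}$ is prorepresentable and unobstructed, and $\fh/W_{X'}$ is an affine space with tangent space $\pd_{X'}(\C[\epsilon])$ at the origin.
\end{thm}

\begin{proof}
Write $W'=W_{X'}$, $S'=\fh/W'$ and $R=R(\cY)=R(\cX'_\fh)$. There are three steps.

\textbf{1} (\textit{Descent to $S'$}): Let $A_n=\C[\fh]/\fm^n$, and pull back $\cX'_\fh\to\cX_\fh$ along
\[
\Spec A_n[t]\to\fh,\qquad(b,t)\mapsto b+t\lambda .
\]
The result is a flat deformation of $\cX'_\ell\to\cX_\ell$ over $A_n$, with target $\cX\times_{\fh/W_X}\Spec A_n[t]$. Since $W'$ fixes $\lambda$, its action on $A_n$ defines an action on this target, and that action is the identity on $\cX_\ell$. By Lemma~\ref{rigid} it lifts uniquely to the source. By uniqueness, the lifts commute with $\C^*$ and are compatible as $n$ varies.

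Put $t=0$. We obtain compatible actions of $W'$ on the truncations of $\cX'_\fh$ that are trivial on $X'$, and they are Poisson by Remark~\ref{automatic}. By Lemma~\ref{section}(1) and the proof of Lemma~\ref{section}(4), they come from a bigraded action of $W'$ on $R$. This action is trivial on $R/\fm R$, and it extends the natural action on $R_0=\C[\cX]\otimes_{\C[\fh]^{W_X}}\C[\fh]$.

Choose a bigraded $W'$-stable complement $N$ to $\fm R$ in $R$. Then $W'$ acts trivially on $N\cong R/\fm R$. Flatness and the graded Nakayama lemma give $R=N\otimes\C[\fh]$, and hence
\[
R^{W'}=N\otimes\C[S'].
\]
So $\cX'=\Proj R^{W'}=\cX'_\fh/W'$ is flat over $S'$, and its pullback to $\fh$ is $\cX'_\fh$. The invariant bracket descends, which makes $\cX'$ a graded deformation of $X'$. Its affinization is $\Spec R_0^{W'}=\cX\times_{\fh/W_X}S'$. This constructs the diagram and shows that $f'$ and $g$ are compatible with the pushforward maps.

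\textbf{2} (\textit{Formal universality}): Let $\kappa:\widehat{S'}\to\pd_{X'}$ be the map defined by $\cX'$. Translation by multiples of $\lambda$ commutes with $W'$, so it descends to $S'$. We claim that for $b\in\widehat{S'}(A)$, the affinization of $\kappa(b)^\tw$ is classified by
\begin{equation}\label{arc}
g(b+t\lambda)\in(\fh/W_X)\bigl(A[[t]]\bigr).
\end{equation}
Both the classifying map and \eqref{arc} are natural in $b$, so each is given by a ring homomorphism $\C[\fh]^{W_X}\to\widehat\cO_{S',0}[[t]]$. These agree after the inclusion into $\widehat\cO_{\fh,0}[[t]]$, by Proposition~\ref{translation} and the compatibility of the twistor construction with contraction. This proves the claim.

The point \eqref{arc} is polynomial in $t$, so we may put $t=1$. Thus the isomorphism class $\kappa(b)$ determines the $A$-point $g(b+\lambda)$. Since $g$ is \'etale at $\lambda$ (Lemma~\ref{stabilizer}), it determines $b+\lambda$, and therefore $b$. So $\kappa$ is injective for every $A$.

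In particular, the tangent map $T_0S'\to\pd_{X'}(\C[\epsilon])$ is injective. Its source has dimension $r$, so it is bijective by Proposition~\ref{bound}. Since $S'$ is smooth, Lemma~\ref{lift} shows that $\kappa$ is surjective for every $A$. Hence $\kappa$ is an isomorphism.

\textbf{3} (\textit{Graded universality}): Let $Z$ be a graded deformation of $X'$ over $B$, with truncations $Z_n$ over $B/\fm^n$. By Step 2, each $Z_n$ has a unique classifying map $u_n$, and uniqueness forces $u_n$ to be equivariant. So the $u_n$ come from a unique equivariant map $u:\Spec B\to S'$. By Lemma~\ref{section}(4), it remains to find compatible equivariant isomorphisms $\phi_n:u_n^*\cX'\to Z_n$.

Given $\phi_n$, Lemma~\ref{lift} and the uniqueness of $u_{n+1}$ provide a lift $\phi$, which need not be equivariant. View $\phi$ as a map of graded rings on each invariant affine open set. For $a$ of weight $i$, let $\phi_{n+1}(a)$ be the weight $i$ component of $\phi(a)$. Then $\phi-\phi_{n+1}$ takes values in $\fm^n\cO$, an ideal on which products and brackets vanish. So taking the component of the appropriate weight in
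\[
\phi(aa')=\phi(a)\phi(a'),\qquad\phi(\{a,a'\})=\{\phi(a),\phi(a')\}
\]
gives the same identities for $\phi_{n+1}$. The maps $\phi_{n+1}$ are $B$-linear and commute with restriction. They therefore glue to an equivariant Poisson morphism lifting $\phi_n$, which is an isomorphism by flatness.
\end{proof}

\end{document}
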